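# Two-Hop Networks with Caching Relays: The Gap Between Linear Coding and the Cut-Set Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies coded caching in two-hop networks of arbitrary topology, with $D$ files, user caches of size $M$, and caches at the relays. We ask whether the cut-set bound determines the first-hop rate up to a constant factor, as it does for a shared link. For schemes with a linear first hop, it fails by the largest possible order. Let $\Lambda=D/\max\{1,M\}$. For each field characteristic, we give an explicit network with $r$ relays per user whose cut-set bound is at most $2/r$ and whose optimal linear rate is $\Theta(\Lambda/r)$. We then derive a converse for every network with two relays per user, valid over every finite field. On sparse random networks, it exceeds the cut-set bound by a polynomial factor. Neither bound follows from Shannon-type inequalities, which we show improve the cut-set bound by at most a constant factor on every network without relay caches. Finally, we determine the order of the optimal linear rate of the explicit networks under secure delivery and secure caching.

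**Index Terms.** Coded caching, two-hop networks, caching relays, cut-set bound, linear network coding, secure delivery, secure caching.

## I. Introduction

Caching moves traffic away from peak hours. In the *placement phase*, memories in the network are filled before the requests are known. In the *delivery phase*, the server transmits what the users need to recover their files. Over a shared link, any number of users who each store $M$ of the $D$ files can be served at rate at most $D/M$, and a cut-set bound is tight within a constant factor [1]. The cuts involve at most $D/M$ users, so the system behaves as if only that many were active. A refined converse reduces the factor to about 2 [2].

Much work has aimed to carry this picture over to relay networks. For combination networks, reference [3] multicasts the shared-link signal with a maximum distance separable (MDS) code, and reference [4] improves the rate for resolvable topologies. Zewail and Yener [5] use MDS coding to decompose the network into shared-link problems. They also add relay caches, treat secrecy, and give cut-set bounds. Further schemes and converses appear in [6] and [7], and [7] asks whether any known scheme is within a constant factor of a known converse. References [8] and [9] design schemes for random and arbitrary two-hop topologies. Reference [10] shows that the shared-link messages are order optimal on every network among two-step schemes with uncoded placement. Its rate depends on a multicast capacity region that is unknown in general; see [11] for outer bounds.

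In this paper, we show that the shared-link picture does not extend to general two-hop networks under linear coding. Only the server's signals and the relay caches are required to be linear. The user caches, relay operations, decoders and file size are unrestricted. Our main results are as follows.

- The worst-case ratio of the optimal linear rate to the cut-set bound is $\Theta(\Lambda)$. It is attained by a network built from a Reed–Solomon code (Theorem 2).
- A polynomial gap appears over all finite fields at once on random networks with two relays per user (Theorem 3 and Corollary 1).
- Shannon-type inequalities cannot detect either gap (Theorem 4).

Our converse takes the tensor product of a caching scheme with an auxiliary family of subspaces. This adapts Razborov's rank method [12], which was applied to multi-linear secret sharing in [13]. Tensor products are also used to derive rank inequalities in [14]. The Reed–Solomon topology is the polynomial design of [15], and the passage to a quotient in Section V is a Harder–Narasimhan argument [16]. The polymatroid in Section VI follows constructions of Hrushovski [17] and of Balcan and Harvey [18]. Polynomial losses for linear codes are known in index coding [19], where the side information is prescribed. Here the placement is optimized as well.

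Section II gives the model, and Section III develops the converse. Sections IV and V apply it to the two classes of networks. Section VI treats Shannon-type inequalities, and Section VII treats secrecy. Section VIII gives numerical examples, and Section IX concludes.

## II. System Model

### A. Network Model

A server is connected to $h$ relays, which serve $K$ users over noiseless unicast links. User $u$ is connected to a nonempty set $\mathcal N(u)$ of relays. For a set $\mathcal S$ of users, let $\mathcal N(\mathcal S)=\bigcup_{u\in\mathcal S}\mathcal N(u)$, and define

$$\delta(s)=\max_{1\le|\mathcal S|\le s}\frac{|\mathcal S|}{|\mathcal N(\mathcal S)|}.$$

By the max-flow min-cut theorem, any $s$ users can be served by routing at first-hop rate $\delta(s)$. We write $[L]=\{1,\dots,L\}$.

### B. Caching Model

Let $p$ be a prime. Entropies are taken to base $p$. The server holds independent files $W_1,\dots,W_D$, uniform on $\mathbb F_p^F$, and an independent uniform key vector $\Theta$.

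**Definition 1 (Cache Placement).** Relay $a$ stores a function $V_a$ of $(W,\Theta)$ with at most $NF$ symbols. User $u$ stores a function $Z_u$ of $(W,\Theta)$ with $H(Z_u)\le MF$.

**Definition 2 (Coded Delivery).** Given the demand vector $\mathbf d\in[D]^K$, the server sends relay $a$ a function $X_{a,\mathbf d}$ of $(W,\Theta)$ with at most $R_1F$ symbols. The relay sends its users arbitrary functions of $(X_{a,\mathbf d},V_a,\mathbf d)$. User $u$ estimates $W_{d_u}$ from these signals, $Z_u$ and $\mathbf d$.

The rate $R_1$ is achievable if, for every $\epsilon>0$, there are schemes with arbitrarily large $F$ whose error probability is at most $\epsilon$ for every user and demand. We place no limit on the second hop, which only strengthens the lower bounds.

**Definition 3 (Linear Scheme).** A scheme is *linear* if all $V_a$ and $X_{a,\mathbf d}$ are $\mathbb F_p$-linear in $(W,\Theta)$. The infimum of the rates achievable by linear schemes is denoted by $R_p$.

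This includes vector-linear schemes over every finite field of characteristic $p$. Throughout, we assume

$$\Lambda=\frac{D}{\max\{1,M\}}\ge3.$$

Unless stated otherwise, we set

$$J=\lceil2\max\{1,M\}\rceil,\qquad L=\lfloor D/J\rfloor .\tag{1}$$

Then $\Lambda/6\le L\le\Lambda/2$ and $D/J\le2L$.

### C. Known Bounds

For a general topology, the cut-set bound of [3], [5] is

$$R_{\rm cs}=\max_{1\le|\mathcal S|\le D}\ \frac1{|\mathcal N(\mathcal S)|}\left(|\mathcal S|-\frac{|\mathcal S|M+|\mathcal N(\mathcal S)|N}{\lfloor D/|\mathcal S|\rfloor}\right).\tag{2}$$

A term is positive only if $|\mathcal S|\le\Lambda$. Hence $R_{\rm cs}\le\delta(\Lambda)$.

Let $r=\min_u|\mathcal N(u)|$. The signal of [1], or the whole library if $M<1$, has rate at most $\Lambda$. Sending it through an $(h,r)$ MDS code [3] gives

$$R_p\le\Lambda/r.\tag{3}$$

If $N=0$, a single user gives $R_{\rm cs}\ge(1-M/D)/r\ge2/(3r)$. Thus $R_p/R_{\rm cs}\le3\Lambda/2$ on every network without relay caches.

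## III. A New Converse for Linear Schemes

### A. Removing the User Caches

Let $\mathbb F$ be the algebraic closure of $\mathbb F_p$. All vector spaces below are finite-dimensional.

**Definition 4.** The network *serves $L$ groups at load $\rho$* if the following holds for every map $f$ from the users to $[L]$. There are an integer $n\ge1$, an $\mathbb F$-space $Y_1\oplus\dots\oplus Y_L$ with $\dim Y_i=n$, and subspaces $\mathcal X_a$ of it with $\dim\mathcal X_a\le\rho n$, such that

$$Y_{f(u)}\subseteq\sum_{a\in\mathcal N(u)}\mathcal X_a\quad\text{for every user }u.\tag{4}$$

The infimum of these loads is denoted by $\rho_L$.

**Proposition 1.** For any integers $J>M$ and $1\le L\le D/J$,

$$R_p\ge(1-M/J)\rho_L-N/J.\tag{5}$$

*Proof.* Fix $f$ and a linear scheme with rate $R_1$ and error probability at most $\epsilon$. Form $L$ disjoint blocks $W^{(1)},\dots,W^{(L)}$ of $J$ files each. Consider $J$ demand vectors, in the $j$th of which user $u$ requests the $j$th file of $W^{(f(u))}$. Let $O_a$ be the linear map consisting of $V_a$ and the $J$ signals sent to relay $a$. Its rank is at most $(JR_1+N)F$.

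Let $G_u$ be the projection of $\bigcap_{a\in\mathcal N(u)}\ker O_a$ onto the coordinates of $W^{(f(u))}$. Since the input is uniform, Fano's inequality gives

$$\dim G_u=H\big(W^{(f(u))}\,\big|\,O_a,\ a\in\mathcal N(u)\big)\le MF+J(\epsilon F+1).$$

Extend scalars to $\mathbb F$. As $\mathbb F$ is infinite, there is a subspace $C\subseteq\mathbb F^{JF}$ of dimension $n=JF-\lfloor MF+J(\epsilon F+1)\rfloor$ that meets every $G_u$ only in zero.

Restrict each block to $C$, and set the remaining files and the keys to zero. If $O_a$ vanishes on such an input for all $a\in\mathcal N(u)$, then $W^{(f(u))}\in C\cap G_u=\{0\}$. Hence (4) holds, where $Y_i$ is the dual of the $i$th copy of $C$ and $\mathcal X_a$ is the row space of the restricted map $O_a$.

Letting $\epsilon\to0$ and $F\to\infty$ gives $\rho_L\le(JR_1+N)/(J-M)$. ∎

With the choice (1), we have $R_p\ge\rho_L/2-N/J$.

### B. The Rank Inequality

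An *arrangement* assigns to each user $u$ a subspace $v_u$ of an $\mathbb F$-space $\Omega$. Define

$$P_a=\sum_{u:\,a\in\mathcal N(u)}v_u,\qquad \beta=\sum_u\dim v_u,\qquad \pi=\sum_a\dim P_a .$$

**Proposition 2.** For every arrangement and every map $f$ from the users to $[L]$,

$$\sum_{i=1}^L\dim\Big(\sum_{u:\,f(u)=i}v_u\Big)\le\rho_L\,\pi.\tag{6}$$

*Proof.* Take spaces satisfying (4) at load $\rho$. Since $v_u\subseteq P_a$ for every $a\in\mathcal N(u)$,

$$Y_{f(u)}\otimes v_u\subseteq\sum_{a\in\mathcal N(u)}\mathcal X_a\otimes P_a.$$

The span of the left sides over all users has dimension $n$ times the left side of (6). The span of the right sides has dimension at most $\rho n\pi$. ∎

**Remark 1.** Take $v_u=\Omega=\mathbb F$ on a set $\mathcal S$ of at most $L$ users, and $v_u=0$ elsewhere. Then (6) gives the cut-set bound $\rho_L\ge|\mathcal S|/|\mathcal N(\mathcal S)|$. General arrangements let many more than $L$ users contribute.

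## IV. Networks Defined by Linear Codes

Let $q$ be a power of $p$, let $k\ge2$, and let $\lambda_1,\dots,\lambda_r$ be nonzero linear forms on $\mathbb F_q^k$. The associated *code network* has a user for each $x\in\mathbb F_q^k$ and a relay for each pair in $[r]\times\mathbb F_q$. User $x$ is connected to the $r$ relays $(j,\lambda_j(x))$. Thus $h=rq$, and the users of each relay form an affine hyperplane. We assume $L\le q^k$.

### A. The Arrangement

For an integer $m\ge0$, let $E_k$ be the set of vectors in $\{0,\dots,q-1\}^k$ with coordinate sum at most $m$. The polynomial functions of degree at most $m$ on $\mathbb F_q^k$ form a space of dimension $|E_k|$. Let $\Omega$ be its dual, with scalars extended to $\mathbb F$, and let $v_x$ be spanned by evaluation at $x$.

On a hyperplane, such a function restricts to a polynomial function of degree at most $m$ in $k-1$ variables. Therefore $\pi\le rq|E_{k-1}|$.

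Suppose that $L|E_k|\le q^k$. Choose a set $I$ of $|E_k|$ points whose evaluations are independent. Translation preserves degree, so every translate of $I$ has the same property. The union of $L$ independent uniform translates has expected size

$$q^k\Big(1-\big(1-|E_k|/q^k\big)^L\Big)\ge L|E_k|/2.$$

Fix translates whose union is at least this large. Let $f(x)$ be the index of the first translate containing $x$, and define $f$ arbitrarily elsewhere. The left side of (6) is then at least $L|E_k|/2$. Hence

$$\rho_L\ge\frac{L}{2rq}\cdot\frac{|E_k|}{|E_{k-1}|}\qquad\text{whenever }L|E_k|\le q^k.\tag{7}$$

### B. Choice of the Degree

A vector in $E_{k-1}$ with coordinate sum $s$ can be extended to a vector in $E_k$ by two operations.

- We may append a coordinate, in $\min\{q,m-s+1\}$ ways. Each vector in $E_k$ arises exactly once.
- We may split one coordinate into two nonnegative parts and move the second part to the end, in $s+k-1$ ways. Each vector in $E_k$ arises at most $k$ times.

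Adding the first count to $1/k$ times the second gives

$$2|E_k|\ge\sum_{E_{k-1}}\Big(\min\{q,m-s+1\}+\frac{s+k-1}{k}\Big)\ge|E_{k-1}|\min\Big\{q,\frac{m+k}{k}\Big\}.\tag{8}$$

Let $y=q/(eL^{1/k})$. If $y\ge1$, take $m=\lfloor ky\rfloor-k$. Then $y/2\le(m+k)/k\le y\le q$, and

$$|E_k|\le\binom{m+k}{k}\le(ey)^k=q^k/L.$$

So (7) applies, and (8) gives $|E_k|/|E_{k-1}|\ge y/4$.

If $y<1$, take $m=0$. Then (7) applies and the ratio is $1>y/4$.

In both cases $\rho_L\ge L^{1-1/k}/(8er)$. Proposition 1 now gives the following result.

**Theorem 1.** On every code network with $L\le q^k$,

$$R_p\ge\frac{L^{1-1/k}}{44\,r}-\frac NJ .$$

### C. Reed–Solomon Networks

Theorem 1 does not depend on the forms $\lambda_j$, whereas the cut-set bound does. We now choose forms that make every cut weak.

Let $q\ge4k\Lambda$ and $r=q$. Regard $x$ as a polynomial of degree less than $k$, and let the forms be its evaluations at the elements of $\mathbb F_q$. The relays are the points of $\mathbb F_q^2$, and each user is connected to the points on the graph of its polynomial. We call this the *Reed–Solomon network*.

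Two users share at most $k-1$ relays. For $|\mathcal S|\le4\Lambda$, it follows that

$$|\mathcal N(\mathcal S)|\ge q|\mathcal S|-(k-1)\binom{|\mathcal S|}{2}\ge\frac{r|\mathcal S|}{2}.\tag{9}$$

Thus $\delta(4\Lambda)\le2/r$.

Now take $k=\lceil\log_2\Lambda\rceil$, so that $L^{1/k}\le2$. If $rN\le D/400$, then $N/J\le L/(200r)$. Theorem 1 gives

$$R_p\ge\frac Lr\Big(\frac1{88}-\frac1{200}\Big)\ge\frac{\Lambda}{1000\,r}.$$

Together with Section II-C, this proves our main result.

**Theorem 2.** Let $k=\lceil\log_2\Lambda\rceil$, let $q\ge4k\Lambda$ be a power of $p$, and let $rN\le D/400$. On the Reed–Solomon network,

$$R_{\rm cs}\le\frac2r,\qquad\text{whereas}\qquad\frac{\Lambda}{1000\,r}\le R_p\le\frac\Lambda r .$$

Consequently, for $N=0$, the supremum of $R_p/R_{\rm cs}$ over all two-hop networks lies between $\Lambda/2000$ and $3\Lambda/2$.

**Remark 2.** Any $\Lambda$ users of this network can be served by routing at rate $2/r$. Yet, when all users are active, no linear scheme improves by more than a constant factor on sending the entire shared-link signal to everyone.

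**Remark 3.** The location of the memory matters. With $M=0$ and $rN=D/400$, the relays of each user have room for a constant fraction of the library, but $R_p\ge D/(1000r)$. With the same memory placed at the user, (3) gives $R_p\le400/r$.

**Remark 4.** A polynomial gap does not require many users. For $k=2$, the users are the nonvertical lines of an affine plane and $K=h=q^2$. With $N=0$, we obtain $R_p\ge\sqrt\Lambda/(108r)$ and $R_{\rm cs}\le2/r$.

## V. Networks with Two Relays per User

Section IV uses an algebraic topology of the same characteristic as the scheme. We now drop both assumptions by constructing the arrangement from the scheme itself.

Suppose each user has exactly two relays and each relay has at most $\Delta$ users. Let $\kappa=h\Delta/K$. Fix a load $\rho$ at which the network serves $L$ groups. By (4), $\rho\ge1/2$.

An arrangement is a *$(\theta,\nu)$-arrangement* if $\beta>0$, $\beta\ge\theta\pi$, and

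$$\sum_u\dim(v_u\cap Q)\le\nu\dim Q\quad\text{for every subspace }Q\subseteq\Omega.\tag{10}$$

### A. Random Coloring

Color the users of a $(\theta,\nu)$-arrangement independently and uniformly with $c$ colors. Let $Q$ be the span of the $v_u$ of color 1, and let $Q^u\subseteq Q$ be this span with $u$ omitted. Then

$$\dim Q\ge\sum_{u\text{ of color }1}\big(\dim v_u-\dim(v_u\cap Q^u)\big).$$

The space $Q^u$ is independent of the color of $u$. By (10), $\mathbb E\dim Q\ge(\beta-\nu\,\mathbb E\dim Q)/c$. Therefore

$$\mathbb E\sum_{i=1}^c\dim\Big(\sum_{u\text{ of color }i}v_u\Big)\ge\frac{\beta c}{c+\nu}.\tag{11}$$

Taking $c=L$ and applying Proposition 2 yields

$$\rho\ge\frac{\theta L}{L+\nu}.\tag{12}$$

### B. Improving an Arrangement

If the message requested by a user is set to zero, the contributions of its two relays to the decoder must cancel. This produces a subspace common to both relays. We use these subspaces to form a new arrangement.

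**Proposition 3.** Suppose a $(\theta,\nu)$-arrangement exists with $\theta\ge144\rho$. Let $t=\lceil144\rho\Delta/\theta\rceil$ and $\theta'=\theta/(16\rho)$. Then a $(\theta',64\nu t/L)$-arrangement exists.

*Proof.* We have $t\le\Delta$, and (12) gives $\nu\ge L$. If $t>L$, the given arrangement already suffices. So assume $t\le L$.

*1) The demands.* Let $L'=t\lfloor L/t\rfloor\ge L/2$ and $w=\lceil\nu/L'\rceil\le4\nu/L$. Split $[L']$ into $t$ equal classes. Give each user an independent uniform color $(f(u),g(u))\in[L']\times[w]$, and place it in the class containing $f(u)$. Within each color, choose subspaces $\hat v_u\subseteq v_u$ whose direct sum is the span of that color. Since $L'w\ge\nu$, (11) gives $\mathbb E\sum_u\dim\hat v_u\ge\beta/2$.

Discard a user if one of its relays has more than $8\Delta/t$ other users of the same class. By Markov's inequality, this has probability at most $1/4$. We can therefore fix a coloring for which the remaining users satisfy $\sum_u\dim\hat v_u\ge\beta/4$. Each relay has at most $9\Delta/t$ remaining users in each class.

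Take the spaces of Definition 4 for this $f$. For the remaining users and all relays, put

$$T_u=Y_{f(u)}\otimes\hat v_u,\qquad A_a=\mathcal X_a\otimes P_a.$$

Let $b=n\beta$, and write $|B|=\sum_a\dim B_a$ for a family $B$ of subspaces $B_a\subseteq A_a$. Then

$$b/4\le\sum_u\dim T_u\le b,\qquad |A|\le\rho b/\theta.$$

The spaces $T_u$ with a common value of $g(u)$ are linearly independent.

If $\mathcal N(u)=\{a,a'\}$, then $T_u\subseteq A_a+A_{a'}$. Choose linear maps $\sigma_{u,a}:T_u\to A_a$ and $\sigma_{u,a'}:T_u\to A_{a'}$ with $\sigma_{u,a}\tau+\sigma_{u,a'}\tau=\tau$ for all $\tau\in T_u$.

*2) A chain of maximizers.* Define

$$T_u(B)=\{\tau\in T_u:\ \sigma_{u,a}\tau\in B_a\text{ for both }a\in\mathcal N(u)\},$$

$$\mu_j(B)=\sum_{u\text{ in class }j}\dim T_u(B),\qquad\phi_j(B)=\sum_{i\le j}\mu_i(B)-\theta'|B|.$$

Each $\mu_j$ is nondecreasing. Each $\phi_j$ is supermodular, because $T_u(B\cap B')=T_u(B)\cap T_u(B')$ and $T_u(B+B')\supseteq T_u(B)+T_u(B')$. Hence, if $B'$ maximizes $\phi_{j-1}$, then $\phi_j(B+B')\ge\phi_j(B)$ for every $B$. So there are maximizers $0=B^0\subseteq B^1\subseteq\dots\subseteq B^t$ of $\phi_0,\dots,\phi_t$.

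By maximality, $\mu_j(B^j)\ge\phi_j(B^j)-\phi_{j-1}(B^{j-1})$. Summing over $j$ gives

$$\sum_j\mu_j(B^j)\ge\phi_t(B^t)\ge\phi_t(A)\ge b/4-b/16.$$

Replacing $B^j$ by $B^{j-1}$ lowers $\dim T_u(\cdot)$ by at most the dimension lost at the two relays of $u$. Thus it lowers $\mu_j$ by at most $(9\Delta/t)(|B^j|-|B^{j-1}|)$. These losses total at most $(9\Delta/t)|A|\le b/16$. Hence, for some $j$, the family $B=B^{j-1}$ satisfies

$$\mu_j(B)\ge b/(8t).$$

*3) The new arrangement.* Let $\Pi$ be the projection onto the summands $Y_i\otimes\Omega$ with $i$ in class $j$, and let $\Omega'=\sum_a\Pi B_a$. For $u$ in class $j$, the map $\Pi$ fixes $T_u$, so $T_u(B)\subseteq\Omega'$. These spaces split into $w$ independent families, and therefore

$$\dim\Omega'\ge b/(8tw).$$

For $u$ in an earlier class, $\Pi T_u=0$, so $\Pi\sigma_{u,a}=-\Pi\sigma_{u,a'}$. Define

$$v'_u=\Pi\sigma_{u,a}T_u(B)\subseteq\Pi B_a\cap\Pi B_{a'}.$$

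Set $v'_u=0$ for all other users, including the discarded ones.

Choose $Q\subseteq\Omega'$ to maximize $\sum_u\dim(v'_u\cap Q)-16tw\dim Q$. The maximum is nonnegative, so $\dim Q\le b/(16tw)$ and $Q\ne\Omega'$. The new arrangement is $v''_u=(v'_u+Q)/Q$ in $\Omega'/Q$. Denote its parameters by $\beta''$ and $\pi''$.

For $Q\subseteq Q'\subseteq\Omega'$, maximality gives

$$\sum_u\dim\big(v''_u\cap(Q'/Q)\big)=\sum_u\big(\dim(v'_u\cap Q')-\dim(v'_u\cap Q)\big)\le16tw\dim(Q'/Q).$$

This is (10) with the constant $16tw\le64\nu t/L$.

Finally, let $B'_a=\{z\in B_a:\Pi z\in Q\}$. For $u$ in a class before $j$, the space $T_u(B')$ is the kernel of the surjection $T_u(B)\to v''_u$. Since $B$ maximizes $\phi_{j-1}$,

$$\beta''\ge\theta'(|B|-|B'|)=\theta'\sum_a\dim\big((\Pi B_a+Q)/Q\big).$$

The last sum is at least $\pi''$, and it is positive because $Q\ne\Omega'$. ∎

### C. Rates

Taking $v_u=\Omega=\mathbb F$ for all users gives a $(K/h,K)$-arrangement. Put $z=16\rho$, fix an integer $\ell\ge1$, and suppose that $z^\ell\le K/(9h)$. Then $\theta_i=K/(hz^i)\ge144\rho$ for $0\le i\le\ell-1$.

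We can thus apply Proposition 3 a total of $\ell-1$ times. The application to $\theta_i$ has $t=\lceil9\kappa z^{i+1}\rceil\le10\kappa z^{i+1}$. We obtain a $(\theta_{\ell-1},\nu)$-arrangement with

$$\nu=K(640\kappa/L)^{\ell-1}z^{\ell(\ell-1)/2}.$$

Inequality (12) first gives $\nu\ge L$, and then $\rho\ge\theta_{\ell-1}L/(2\nu)$. Rearranging,

$$z^{\ell(\ell+1)/2}\ge\frac1h\Big(\frac{L}{640\kappa}\Big)^{\ell}.$$

Either this inequality holds or $z^\ell>K/(9h)$. With Proposition 1, we have proved the following theorem.

**Theorem 3.** For every network with two relays per user, every prime $p$, and every integer $\ell\ge1$,

$$R_p\ge\frac1{32}\min\left\{\Big(\frac K{9h}\Big)^{1/\ell},\ \left[\frac1h\Big(\frac L{640\kappa}\Big)^{\ell}\right]^{\frac2{\ell(\ell+1)}}\right\}-\frac NJ .$$

**Corollary 1.** Fix $1<\alpha<2$ and $0<\gamma<2-\alpha$. Attach a user to each pair of relays independently with probability $h^{\alpha-2}$. Let $N=0$ and $\Lambda=h^\gamma$. There is $c=c(\alpha,\gamma)>0$ such that, with probability tending to one as $h\to\infty$,

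$$R_{\rm cs}\le\delta(4\Lambda)=O(1)\qquad\text{and}\qquad\inf_pR_p=\Omega(h^c).$$

*Proof.* By the Chernoff bound, $K\ge h^\alpha/3$ and $\Delta\le2h^{\alpha-1}$ with high probability, so $\kappa\le6$. Theorem 3 with $\ell=\lceil2/\gamma\rceil$ gives the lower bound, with $c=\min\{(\alpha-1)/\ell,\ 2/(\ell(\ell+1))\}$.

Fix an integer $j>\max\{4,1/(2-\alpha-\gamma)\}$. If $\delta(4\Lambda)>j$, then some set of $s\le\Lambda$ relays contains both relays of at least $js$ users. The probability of this event is at most

$$\sum_{1\le s\le\Lambda}h^s\binom{s^2}{js}h^{(\alpha-2)js}\le\sum_{s\ge1}\Big(h\big(eh^{\alpha+\gamma-2}\big)^j\Big)^s\to0.\qquad∎$$

## VI. The Limits of Shannon-Type Inequalities

Let $R_{\rm Sh}$ be the least $R$ for which there is a normalized, monotone, submodular function $H$ on sets of the symbols $W_n,Z_u,V_a,X_{a,\mathbf d}$, over all demands, with the following properties.

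- Any $i$ files have value $i$, and the set of all symbols has value $D$.
- $H(Z_u)\le M$, $H(V_a)\le N$ and $H(X_{a,\mathbf d})\le R$.
- Adding $W_{d_u}$ to $\{Z_u\}\cup\{V_a,X_{a,\mathbf d}:a\in\mathcal N(u)\}$ does not change its value.

No converse that uses only Shannon-type inequalities among these variables can exceed $R_{\rm Sh}$.

We construct such a function for $R=2\delta(4\Lambda)$, treating the $V_a$ as constants. For a set $B$ of the other symbols, define three quantities.

- $i(B)$ is the number of files in $B$.
- $\omega(B)$ is $M$ times the number of user caches in $B$, plus $R$ times the number of signals in $B$.
- $\eta(B)$ is the number of pairs $(u,\mathbf d)$ for which $B$ contains $W_{d_u}$, $Z_u$ and every $X_{a,\mathbf d}$ with $a\in\mathcal N(u)$.

The function $\eta$ is supermodular, so $g=i+\omega-\eta$ is submodular. We claim that

$$g(B)\ge i(B)+\omega(B)/2\qquad\text{whenever }\omega(B)\le4D.\tag{13}$$

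Let $\mathcal S_{\mathbf d}$ be the set of users counted by $\eta(B)$ for demand $\mathbf d$. Let $x_{\mathbf d}$ be the number of signals for that demand in $B$, so that $|\mathcal N(\mathcal S_{\mathbf d})|\le x_{\mathbf d}$.

We have $|\mathcal S_{\mathbf d}|\le4\Lambda$. For $M\ge1$, this follows from $M|\mathcal S_{\mathbf d}|\le\omega(B)$. For $M<1$, a subset of $\mathcal S_{\mathbf d}$ with $4D=4\Lambda$ users would force $Rx_{\mathbf d}\ge8D$, which is impossible. Hence $|\mathcal S_{\mathbf d}|\le\delta(4\Lambda)x_{\mathbf d}=Rx_{\mathbf d}/2$. Summing over $\mathbf d$ proves (13).

Now define

$$H(A)=\min\big(\{D\}\cup\{g(B):B\supseteq A,\ \omega(B)\le2D\}\big).$$

This function is monotone. By (13), it is normalized and has the first property. Taking $B$ to be a single symbol gives the second. The third holds because adding $W_{d_u}$ to a set containing the cache and signals of user $u$ leaves $\omega$ unchanged and does not increase $g$.

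It remains to check submodularity for two sets $A$ and $A'$. If either has value $D$, monotonicity suffices. Otherwise, let $B$ and $B'$ attain their values. Then $H(A\cap A')\le g(B\cap B')$ and $\omega(B\cup B')\le4D$. Also $H(A\cup A')\le g(B\cup B')$: this holds by definition if $\omega(B\cup B')\le2D$, and by (13) otherwise. Submodularity of $g$ completes the check.

To compare with the cut-set bound, let $N=0$. Sets of at most $L$ users in (2) give $R_{\rm cs}\ge\delta(L)/2$. Passing to a subset of users shows that $\delta(4\Lambda)\le\delta(24L)\le24\,\delta(L)$. We obtain the following theorem.

**Theorem 4.** On every two-hop network, $R_{\rm Sh}\le2\delta(4\Lambda)$. If $N=0$, then $R_{\rm Sh}\le96R_{\rm cs}$.

In particular, $R_{\rm Sh}\le4/r$ in Theorem 2, and $R_{\rm Sh}=O(1)$ in Corollary 1.

## VII. Secure Delivery and Secure Caching

*Secure delivery* requires the transmitted signals to reveal nothing about the library. *Secure caching* requires each user to learn nothing about the files it did not request. Our model allows keys, so all the lower bounds above hold under these requirements.

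Suppose each user has $r$ relays and each relay has $\hat K$ users. For $t\in\{0,\dots,\hat K-1\}$, the scheme of [5, Corollary 4] meets both requirements with

$$M=1+\frac{tD}{\hat K-t},\qquad R_1=\frac{\hat K}{r(t+1)}.$$

That scheme is stated for combination networks, but it uses only this regularity. It encodes each file with an $(h,r)$ MDS code. It then runs the private shared-link scheme of [20] on each relay's coded symbols, with independent randomness for different relays. All its operations are linear over an extension of $\mathbb F_p$.

The Reed–Solomon network has $\hat K=q^{k-1}$. For $M\ge2$, take $t=\lfloor\hat K(M-1)/(D+M-1)\rfloor$. This uses memory at most $M$ and gives

$$R_1\le\frac1r\Big(1+\frac D{M-1}\Big)\le\frac{3\Lambda}r.$$

**Corollary 2.** In the setting of Theorem 2, let $M\ge2$. Under secure delivery, secure caching, or both, the optimal linear first-hop rate lies between $\Lambda/(1000r)$ and $3\Lambda/r$.

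Thus the MDS decomposition of [5] is order optimal among linear schemes on these networks, although it exceeds the cut-set bound (2) by a factor of order $\Lambda$.

## VIII. Numerical Results and Discussion

The constants above are not optimized, and (7) gives better values when used directly. Let $M=N=0$, and apply Proposition 1 with $J=1$ and $L=D$. For $m<q$, we have $|E_k|=\binom{m+k}k$, so (7) gives $rR_2\ge D(m+k)/(2qk)$ whenever $D|E_k|\le q^k$. The table compares this with the upper bound on $R_{\rm cs}$ from the first inequality in (9), which holds for all the listed parameters.

| $q=r$ | $k$ | $D$ | $m$ | $rR_{\rm cs}$ at most | $rR_2$ at least |
|---|---|---|---|---|---|
| $2^{10}$ | 2 | $2^9$ | 62 | 4/3 | 8 |
| $2^{10}$ | 3 | $2^9$ | 230 | 2 | 19 |
| $2^{16}$ | 2 | $2^{15}$ | 510 | 4/3 | 64 |
| $2^{16}$ | 3 | $2^{15}$ | 3717 | 2 | 310 |

The gaps are not caused by a small library. The networks in Theorem 2 and Corollary 1 depend on $D$ and $M$ only through $\Lambda$, so one may also take $D\ge K$, as in [5].

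The results have three limits. Theorem 2 concerns schemes of the same characteristic as the network. Corollary 1 covers all characteristics but gives a smaller polynomial gap. Neither result bounds schemes with a nonlinear first hop.

They do have one consequence for unrestricted schemes. Let $R^*$ be the optimal rate over all schemes on the network of Theorem 2, with $N=0$. Then

$$\frac{R_p}{R^*}\cdot\frac{R^*}{R_{\rm Sh}}\ge\frac{\Lambda}{4000}.$$

So either linear coding in characteristic $p$ is suboptimal by a factor $\Omega(\sqrt\Lambda)$, or every Shannon-type converse is loose by such a factor.

## IX. Conclusion

We have shown that the worst-case gap between linear coded caching and the cut-set bound in two-hop networks is of order $D/\max\{1,M\}$. On the extremal networks, we determined the order of the optimal linear rate, with and without secrecy, even when each user's relays can store a constant fraction of the library. A polynomial gap persists over all finite fields on sparse random networks with two relays per user, and Shannon-type inequalities detect neither gap. Whether nonlinear delivery can approach the cut-set bound on these networks remains open.

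## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[2] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, 2019.

[3] M. Ji, M. F. Wong, A. M. Tulino, J. Llorca, G. Caire, M. Effros, and M. Langberg, "On the fundamental limits of caching in combination networks," *Proc. IEEE SPAWC*, 2015.

[4] L. Tang and A. Ramamoorthy, "Coded caching for networks with the resolvability property," arXiv:1605.01424.

[5] A. A. Zewail and A. Yener, "Combination networks with or without secrecy constraints: The impact of caching relays," arXiv:1712.04930.

[6] K. Wan, D. Tuninetti, M. Ji, and P. Piantanida, "Combination networks with end-user-caches: Novel achievable and converse bounds under uncoded cache placement," arXiv:1701.06884.

[7] K. Wan, D. Tuninetti, M. Ji, and P. Piantanida, "A novel asymmetric coded placement in combination networks with end-user caches," arXiv:1802.10481.

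[8] N. Mital, D. Gündüz, and C. Ling, "Coded caching in a multi-server system with random topology," *Proc. IEEE WCNC*, 2018.

[9] M. Bayat, K. Wan, and G. Caire, "Routing-based delivery in combination-type networks with random topology," arXiv:1903.06082.

[10] N. Naderializadeh, M. A. Maddah-Ali, and A. S. Avestimehr, "On the optimality of separation between caching and delivery in general cache networks," arXiv:1701.05881.

[11] A. Salimi, T. Liu, and S. Cui, "Generalized cut-set bounds for broadcast networks," arXiv:1301.5334.

[12] A. A. Razborov, "Applications of matrix methods to the theory of lower bounds in computational complexity," *Combinatorica*, 1990.

[13] A. Beimel, A. Ben-Efraim, C. Padró, and I. Tyomkin, "Multi-linear secret-sharing schemes," *Proc. TCC*, 2014.

[14] K. Bérczi, B. Gehér, A. Imolay, L. Lovász, C. Padró, and T. Schwarcz, "Interaction between skew-representability, tensor products, extension properties, and rank inequalities," arXiv:2507.10709.

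[15] N. Nisan and A. Wigderson, "Hardness vs randomness," *J. Comput. Syst. Sci.*, 1994.

[16] G. Harder and M. S. Narasimhan, "On the cohomology groups of moduli spaces of vector bundles on curves," *Math. Ann.*, 1975.

[17] E. Hrushovski, "A new strongly minimal set," *Ann. Pure Appl. Logic*, 1993.

[18] M.-F. Balcan and N. J. A. Harvey, "Learning submodular functions," *Proc. ACM STOC*, 2011.

[19] A. Blasiak, R. Kleinberg, and E. Lubetzky, "Lexicographic products and the power of non-linear network coding," *Proc. IEEE FOCS*, 2011.

[20] V. Ravindrakumar, P. Panda, N. Karamchandani, and V. Prabhakaran, "Private coded caching," arXiv:1605.01348.
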